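\documentclass[11pt]{article}
\usepackage{amssymb}
\def\real{{\mathbb R}}
\def\ip#1#2{\langle #1,#2\rangle}

\title{Central Configurations of Three and Four Bodies\\ in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-body problem in the hyperbolic plane has exactly five central configurations, for any positive masses and any size. For four bodies, we prove that the heavier end of a diagonal of a convex central configuration is the farther one from the other diagonal. If the two ends have equal masses, there is exactly one such configuration of each size, and it is a kite. The proofs use the convexity of the amended potential as a function of the hyperbolic cosines of the mutual distances. Finally, we obtain all the relative equilibria of three bodies in hyperbolic three-space.
\end{abstract}

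{\bf 1. Introduction.} Let $H^2$ be the upper sheet of the hyperboloid $\ip qq=1$ in $\real^3$, where the scalar product has signature $(+,-,-)$. Consider $n$ distinct points $q_1,\dots,q_n$ of $H^2$, with positive masses $m_1,\dots,m_n$ and mutual distances $d_{ij}$. We set
$$C_{ij}=\ip{q_i}{q_j}=\cosh d_{ij},\qquad S_{ij}=\sinh^{-3}d_{ij}.$$
Fix $O\in H^2$ and call $\rho_i$ the distance from $O$ to $q_i$. The force function and the moment of inertia are
$$U=\sum_{i<j}m_im_j\coth d_{ij},\qquad I=\sum_i m_i\sinh^2\rho_i.$$
The uniform rotation about $O$ with angular velocity $\sqrt\lambda>0$ is a motion of the system if and only if the configuration is a critical point of the amended potential $U+\lambda I/2$, that is,
$$\lambda\ip{q_i}{O}\,O-\sum_{j\neq i}m_jS_{ij}q_j\in\real q_i,\qquad i=1,\dots,n.\eqno(1)$$
The configuration is then called {\sl central}, with multiplier $\lambda$.

In the Euclidean plane, three bodies always have five central configurations, found by Euler and Lagrange. Diacu, Stoica and Zhu \cite{DSZ} developed the theory of central configurations in curved spaces, where they posed the counting problem of Wintner and Smale. As there are no homotheties, the number of solutions may depend on the size as well as on the masses. We solve this problem for three bodies in $H^2$.

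{\bf Theorem 1.} For any three positive masses and any $\lambda>0$ there are exactly five central configurations in $H^2$, up to rotations about $O$. Three are collinear, one for each choice of the middle body. The two others are a triangle and its mirror image. In this triangle $d_{ik}-d_{jk}$ has the sign of $m_i-m_j$, whenever $\{i,j,k\}=\{1,2,3\}$.

Four bodies will be said to form a {\sl convex} configuration if they are not collinear and if the geodesic segments $[q_1,q_2]$ and $[q_3,q_4]$, the diagonals, cross at a point interior to both.

{\bf Theorem 2.} In a convex central configuration of four bodies in $H^2$, let $h_1$ and $h_2$ be the distances from $q_1$ and $q_2$ to the geodesic through $q_3$ and $q_4$. Then $h_1-h_2$ has the sign of $m_1-m_2$. This geodesic is an axis of symmetry if and only if $m_1=m_2$.

{\bf Theorem 3.} If $m_1=m_2$, then for any $m_3$, $m_4$ and $\lambda>0$ there is exactly one convex central configuration, up to the isometries fixing $O$.

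{\sl Remark 1.} Theorems 1 and 3 remain true if we prescribe $I>0$ instead of $\lambda$, as is done in \cite{DSZ}. We check this at the end of Section 7.

{\sl Remark 2.} If $m_1=m_2$ and $m_3=m_4$, the convex central configuration is thus a rhombus. If the four masses are equal, uniqueness makes it a regular quadrilateral.

The collinear part of Theorem 1 is a case of the extension of Moulton's theorem proved in \cite{DSZ}. Zhu \cite{Zhu} obtained by Morse theory a lower bound on the number of central configurations, assuming that they are nondegenerate. For three bodies his bound is five. Diacu and Popa \cite{DP} showed that an equilateral relative equilibrium requires equal masses, so that the triangle in Theorem 1 is not known in advance. What is new in Theorem 1 is the uniqueness of this triangle, for all masses and all sizes. On the sphere, Fujiwara and P\'erez-Chavela \cite{FP} found several families of triangles, even for equal masses.

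In the Euclidean plane, Theorem 2 is due to Albouy, Fu and Sun \cite{AFS}, and the uniqueness of the convex kite to Leandro \cite{Le}, with another proof by Roberts \cite{Ro}. Tomar \cite{To} recently proved the uniqueness of the Euclidean convex central configuration for all masses. We know of no earlier form of Theorems 2 and 3 in $H^2$. In the Euclidean case a single length separates the sides from the diagonals. In $H^2$ the corresponding threshold changes from one pair of bodies to another, and has to be estimated.

{\bf 2. Elimination of the centre.} Let ${\cal D}$ be the convex set of symmetric $n\times n$ matrices $C$ with $C_{ii}=1$ and $C_{ij}>1$ for $i\neq j$. Such a matrix need not come from a configuration, but we still define $d_{ij}$, $S_{ij}$ and $U$ by the above formulas. By the Perron--Frobenius theorem, there are a unique number $\Lambda$ and a unique positive vector $(\gamma_1,\dots,\gamma_n)$ such that
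$$\sum_jm_jC_{ij}\gamma_j=\Lambda\gamma_i,\qquad \sum_im_i\gamma_i^2=\lambda.\eqno(2)$$
The eigenvalue $\Lambda$ is simple, hence analytic in $C$. It is the maximum of $\sum_{i,j} m_im_jC_{ij}g_ig_j$ on $\sum m_ig_i^2=1$, hence convex in $C$. We set
$$\Phi(C)=\sum_{i<j}m_im_j\varphi(C_{ij})+\frac\lambda2\Lambda(C),\qquad \varphi(t)=\frac t{\sqrt{t^2-1}}.$$
As $\varphi'(t)=-(t^2-1)^{-3/2}$ and $\varphi''(t)=3t(t^2-1)^{-5/2}$, the Hessian of $\Phi$ is positive definite on ${\cal D}$, and
$$\Omega_{ij}:=\frac{\partial\Phi}{\partial C_{ij}}=m_im_j(\gamma_i\gamma_j-S_{ij}),\qquad i\neq j.\eqno(3)$$
If $C$ is the matrix of a configuration, $W=\sum m_j\gamma_jq_j$ is a positive multiple of a point of $H^2$, which we call the {\sl centre} of the configuration. A similar eigenvector describes the rotation axis on the sphere in \cite{FP}.

{\bf Lemma 1.} A configuration satisfies $(1)$ if and only if $O$ is its centre and
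$$\sum_{j\neq i}\Omega_{ij}q_j\in\real q_i,\qquad i=1,\dots,n.\eqno(4)$$
In this case $\gamma_i$ is proportional to $\ip{q_i}O$, and $I=\Lambda-\sum m_i$.

{\sl Proof.} Assume $(1)$. We take the exterior product with $m_iq_i$ and sum over $i$. The terms in $S_{ij}$ cancel, so $\sum m_j\ip{q_j}Oq_j$ is a multiple of $O$. Its scalar products with the $q_i$'s show that the $\ip{q_i}O$ form a positive eigenvector of the system in $(2)$. So $O$ is the centre.

Assume now that $O$ is the centre. By $(2)$, $\ip{q_i}W=\Lambda\gamma_i$ and $\ip WW=\Lambda\lambda$. Thus $\ip{q_i}O=\gamma_i\sqrt{\Lambda/\lambda}$, which gives the value of $I$, and $\lambda\ip{q_i}OO=\gamma_iW$, which makes $(1)$ equivalent to $(4)$. QED

Equations $(4)$ say that the configuration is a critical point of $\Phi$, considered as a function of $(q_1,\dots,q_n)$. This function is invariant under all the isometries of $H^2$.

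We will also need the difference of the first two equations in $(2)$. With $D_k=C_{2k}-C_{1k}$, it reads
$$\sum_{k\geq3}m_k\gamma_kD_k+\bigl(\Lambda+m_1(C_{12}-1)\bigr)(\gamma_1-\gamma_2)=(m_2-m_1)\gamma_2(C_{12}-1).\eqno(5)$$

{\bf 3. Proof of Theorem 1.} If three bodies are not collinear, the vectors $q_1,q_2,q_3$ are independent, and $(4)$ means $d\Phi=0$. Now $\Phi$ tends to infinity when some $C_{ij}$ tends to $1$. It also does when some $C_{ij}$ tends to infinity, since $\Lambda\geq\sqrt{m_im_j}\,C_{ij}$. Being strictly convex, $\Phi$ has exactly one critical point in ${\cal D}$. At this point
$$S_{12}=\gamma_1\gamma_2,\qquad S_{13}=\gamma_1\gamma_3,\qquad S_{23}=\gamma_2\gamma_3.\eqno(6)$$
We must check that the $d_{ij}$'s satisfy the strict triangle inequalities. Suppose that $d_{13}\geq d_{12}+d_{23}$. Then $(6)$ gives $\gamma_1<\gamma_2$ and $\gamma_3<\gamma_2$. Take three points $q_1',q_2',q_3'$ in this order on a geodesic, at consecutive distances $d_{12}$ and $d_{23}$. We have $q_2'=\xi q_1'+\xi'q_3'$ with $\xi,\xi'>0$, and $\xi+\xi'<1$ because $\ip{q_2'}{q_2'}=1$. As $\ip{q_1'}{q_3'}\leq C_{13}$, we get $C_{2j}\leq\xi C_{1j}+\xi'C_{3j}$ for $j=1,2,3$. By $(2)$, $\gamma_2\leq\xi\gamma_1+\xi'\gamma_3<\gamma_2$, which is absurd.

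So there is exactly one triangle up to isometry. We place its centre at $O$ and get two configurations up to rotation. By $(6)$, $D_3$ has the sign of $\gamma_1-\gamma_2$. By $(5)$, this is the sign of $m_2-m_1$.

If the bodies of a central configuration lie on a geodesic, this geodesic contains $O$ by Lemma 1. In terms of their signed distances to $O$, the function $U+\lambda I/2$ is proper and has a positive definite Hessian on each of the six convex sets defined by an ordering of the bodies. It has one critical point on each, which satisfies $(1)$ by symmetry. The half-turn about $O$ identifies opposite orderings. QED

{\bf 4. Dziobek's equations in the hyperbolic plane.} From now on $n=4$. The vectors of a convex configuration satisfy a linear relation
$$p_1q_1+p_2q_2=p_3q_3+p_4q_4,\qquad p_i>0,\eqno(7)$$
which is unique up to a factor. We write $(\Delta_1,\dots,\Delta_4)=(-p_1,-p_2,p_3,p_4)$ and call $P$ the intersection of the diagonals. The next lemma is the counterpart of the equations of Dziobek \cite{Dz}. The first step of its proof is the same as in the Euclidean case \cite{Mo,AFS}.

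{\bf Lemma 2.} For a convex central configuration, the factor in $(7)$ may be chosen such that $\Omega_{ij}=\Delta_i\Delta_j$. With $x_i=p_i/m_i>0$, this means
$$S_{12}=\gamma_1\gamma_2-x_1x_2,\qquad S_{34}=\gamma_3\gamma_4-x_3x_4,\qquad S_{ik}=\gamma_i\gamma_k+x_ix_k\eqno(8)$$
for $i=1,2$ and $k=3,4$.

{\sl Proof.} By $(4)$ we can define $\Omega_{ii}$ in such a way that $\sum_j\Omega_{ij}q_j=0$. Each row of the symmetric matrix $\Omega$ is then proportional to $\Delta$, so $\Omega_{ij}=\varepsilon\Delta_i\Delta_j$ for some real $\varepsilon$. We have to exclude $\varepsilon\leq0$.

Suppose $\varepsilon\leq0$. After renumbering, $\gamma_2$ is the largest of the $\gamma_i$'s. For $k=3,4$ we have $S_{12}\geq\gamma_1\gamma_2\geq\gamma_1\gamma_k\geq S_{1k}$, so $d_{12}\leq d_{1k}$. By the triangle inequality, $q_2$ is not farther from $P$ than $q_3$ or $q_4$. Its distance to the midpoint of $[q_3,q_4]$ is therefore at most $d_{34}/2$. This midpoint is $(q_3+q_4)/(2\cosh(d_{34}/2))$, and we obtain
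$$(C_{23}-1)+(C_{24}-1)\leq C_{34}-1.$$
Set $\xi=(C_{24}-1)/(C_{23}+C_{24}-2)$. The inequality $C_{2j}\leq\xi C_{3j}+(1-\xi)C_{4j}$ follows for $j=3,4$. It holds for $j=1$ because $d_{12}\leq d_{1k}$, and it is strict for $j=2$. By $(2)$, $\gamma_2<\xi\gamma_3+(1-\xi)\gamma_4$, contrary to the choice of $\gamma_2$. QED

{\bf 5. The main lemmas}

{\bf Lemma 3.} In a convex central configuration, the angle between a diagonal and a side is acute at each vertex. Moreover, for $k=3,4$,
$$\gamma_1\leq\gamma_k\max(C_{1k},\,C_{12}/C_{2k}).\eqno(9)$$

{\sl Proof.} By the law of cosines, the angle at $q_i$ between $q_j$ and $q_k$ is acute if and only if $C_{jk}<C_{ij}C_{ik}$. By $(2)$, $\gamma_1/\gamma_k\leq\max_j C_{1j}/C_{kj}$.

Suppose for example that $C_{23}\geq C_{12}C_{13}$. The triangle $(q_1,q_3,P)$ has a non-acute angle at $q_1$, hence an acute angle at $q_3$, and $C_{14}<C_{13}C_{34}$. Thus $C_{1j}\leq C_{13}C_{3j}$ for all $j$, and $\gamma_1\leq C_{13}\gamma_3$. Equations $(8)$ give
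$$S_{23}>\gamma_2\gamma_3\geq\gamma_1\gamma_2/C_{13}>S_{12}/C_{13}.$$
But $C_{23}^2-1\geq C_{13}^2(C_{12}^2-1)$, that is, $S_{23}\leq S_{12}/C_{13}^3$. This contradiction proves the first claim. It follows that $C_{1l}/C_{kl}<C_{1k}$ when $\{k,l\}=\{3,4\}$, which gives $(9)$. QED

{\bf Lemma 4.} Let $1<C_1<C_2<C_0C_1$. For $i=0,1,2$ set $s_i=C_i^2-1$ and $S_i=s_i^{-3/2}$. If $S_0/\max(C_1,C_0/C_2)<G<S_2$, then
$$\frac{S_1-G}{S_2-G}>\frac{C_0C_2-C_1}{C_0C_1-C_2}.$$

{\sl Proof.} Set $\theta=1-G/S_2$ and $w=s_2/(s_0C_1^2)$. We claim that
$$w<1,\qquad 0<\theta<1-w^2.$$
If the maximum is $C_1$, then $1>G/S_2>w^{3/2}C_1^2>w^{3/2}$, which proves the claim. Otherwise $C_0>C_2$, so $w<s_2/s_0<1$ and $C_2/C_0>(s_2/s_0)^{1/2}$. Then $G/S_2>(s_2/s_0)^2>w^2$.

After subtracting $1$ from both sides, the required inequality becomes
$$\frac{S_1/S_2-1}{C_2-C_1}\,(C_0C_1-C_2)>(C_0+1)\theta.$$
Bernoulli's inequality gives $S_1/S_2-1\geq 3(C_2^2-C_1^2)/(2s_1)$. We also have $(C_0+1)(C_1+C_2)\geq2(C_0C_1+C_2)$ and $C_0^2C_1^2-C_2^2=s_1+s_0C_1^2(1-w)$. So it suffices to prove
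$$3+3\kappa(1-w)\geq(C_0+1)^2(1-w^2),\qquad\hbox{where }\kappa=s_0C_1^2/s_1.\eqno(10)$$
Note that $\kappa>1/w$ and $\kappa>s_0$. If $C_0\leq7/4$, the left-hand side exceeds $3/w$, and $(10)$ follows from
$$(C_0+1)^2w(1-w^2)\leq\frac{121}{16}\cdot\frac2{3\sqrt3}<3.$$
If $C_0\geq7/4$, we replace $\kappa$ by $s_0$ and set $y=(C_0+1)(1-w)>0$. The difference of the two sides is at least $y^2+(C_0-5)y+3\geq y^2-13y/4+3$, and this trinomial has no real root. QED

{\bf 6. Proof of Theorem 2.} The scalar product of $(7)$ with a unit normal to the plane spanned by $q_3$ and $q_4$ gives $p_1\sinh h_1=p_2\sinh h_2$. We will prove:

\smallskip
{\sl If $m_1\geq m_2$ and $p_1\geq p_2$, then $m_1=m_2$, $p_1=p_2$ and $D_3=D_4=0$.}
\smallskip

\noindent As $D_3=D_4=0$ expresses the symmetry, the theorem follows from this statement and the one obtained by exchanging the bodies 1 and 2. As in \cite{AFS}, we will reduce the question to a single triangle $(q_1,q_2,q_k)$.

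The sums below are over $k=3,4$. Relation $(7)$ gives
$$\sum p_kC_{1k}=p_1+p_2C_{12},\qquad\sum p_kC_{2k}=p_2+p_1C_{12},\eqno(11)$$
so that $\sum p_kD_k=(p_1-p_2)(C_{12}-1)\geq0$. By $(8)$, $D_k$ has the sign of
$$S_{1k}-S_{2k}=\gamma_k(\gamma_1-\gamma_2)+x_k(x_1-x_2).\eqno(12)$$

We first show that $\gamma_1\leq\gamma_2$. Otherwise $\sum m_k\gamma_kD_k<0$ by $(5)$. Some $D_k$ is negative, so $x_1<x_2$ by $(12)$. We get the contradiction
$$0\leq\sum m_kD_k(S_{1k}-S_{2k})=(\gamma_1-\gamma_2)\sum m_k\gamma_kD_k+(x_1-x_2)\sum p_kD_k<0.$$

Suppose now that $p_1>p_2$. By $(11)$,
$$\sum p_k(C_{12}C_{2k}-C_{1k})=p_1(C_{12}^2-1),\qquad\sum p_k(C_{12}C_{1k}-C_{2k})=p_2(C_{12}^2-1).$$
All the terms are positive by Lemma 3. So there is a $k$ such that
$$\frac{C_{12}C_{2k}-C_{1k}}{C_{12}C_{1k}-C_{2k}}\geq\frac{p_1}{p_2}>1.$$
In particular $C_{1k}<C_{2k}<C_{12}C_{1k}$. Set $G=\gamma_2\gamma_k$. By $(8)$ and $(9)$, the hypotheses of Lemma 4 hold for $(C_0,C_1,C_2)=(C_{12},C_{1k},C_{2k})$. But $\gamma_1\leq\gamma_2$ and $m_1\geq m_2$ give
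$$\frac{S_{1k}-G}{S_{2k}-G}\leq\frac{x_1}{x_2}\leq\frac{p_1}{p_2},$$
which contradicts that lemma.

So $p_1=p_2$ and $x_1\leq x_2$. By $(12)$, $D_3\leq0$ and $D_4\leq0$. As $\sum p_kD_k=0$, both vanish. Then $(12)$ forces $x_1=x_2$, that is, $m_1=m_2$. QED

{\bf 7. Proof of Theorem 3.} Let $m_1=m_2$. By Theorem 2 we only have to consider the kites
$$q_{1,2}=(\cosh\alpha,\pm\sinh\alpha,0),\quad q_3=(\cosh\beta_3,0,\sinh\beta_3),\quad q_4=(\cosh\beta_4,0,-\sinh\beta_4).$$
For these $\gamma_1=\gamma_2$. Let $f(\alpha,\beta_3,\beta_4)$ be the value of $\Phi$, on the convex set ${\cal K}$ defined by $\alpha>0$, $\beta_3\geq0$, $\beta_4\geq0$, $\beta_3+\beta_4>0$. The sublevel sets of $f$ are compact. By Lemma 1 and by symmetry, the convex central configurations correspond to the interior critical points of $f$.

We will show that these are nondegenerate minima, which is the route taken in \cite{Ro,To}. In the Euclidean case, Tomar \cite{To} writes the Hessian as a sum of squares minus a square and compares the two parts by the Cauchy--Schwarz inequality (see also \cite{Sa}). We do the same in Lemma 6, with the help of the following estimate.

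At an interior critical point we set
$$a=\tanh\alpha,\qquad b=\tanh\beta_3,\qquad c=\tanh\beta_4,\qquad\theta_{ij}=x_ix_j/S_{ij},$$
$$t_3=\tanh^2d_{13}=a^2+b^2-a^2b^2,\qquad t_4=\tanh^2d_{14}=a^2+c^2-a^2c^2.$$

{\bf Lemma 5.} We have $E_{13}+E_{14}+E_{34}<1$, where
$$E_{13}=\frac{\theta_{13}t_3}{3c(b+c)},\qquad E_{14}=\frac{\theta_{14}t_4}{3b(b+c)},\qquad E_{34}=\frac{\theta_{34}(b-c)^2}{3bc(1+bc)}.$$

{\sl Proof.} We may assume $r=c/b\leq1$. Set $\sigma_{ij}=\gamma_i\gamma_j/S_{ij}$. By $(8)$, $\sigma_{ij}=1-\theta_{ij}$ for a side and $\sigma_{ij}=1+\theta_{ij}$ for a diagonal. The centre is a multiple of $(1,0,z)$ with $-c<z<b$. So $(\gamma_1,\gamma_3,\gamma_4)$ is proportional to
$$\bigl(\cosh\alpha,\ (1-bz)\cosh\beta_3,\ (1+cz)\cosh\beta_4\bigr).$$
Furthermore $\sinh d_{12}=2a\cosh^2\alpha$, $\sinh d_{34}=(b+c)\cosh\beta_3\cosh\beta_4$ and $\sinh d_{1k}=\sqrt{t_k}\cosh\alpha\cosh\beta_k$. We deduce
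$$1<\frac{\sigma_{12}}{\sigma_{13}}<\frac{1-b^2}{(1-a^2)^2}\,\frac{8a^3}{t_3^{3/2}},\eqno(13)$$
$$1<\frac{\sigma_{34}}{\sigma_{14}}<\Bigl(\frac{1-a^2}{1-b^2}\Bigr)^2(1+bc)\,\frac{(b+c)^3}{t_4^{3/2}},\eqno(14)$$
$$1<R:=\frac{\sigma_{34}}{\sigma_{13}}<B\,\frac{(1+r)^3}{u^{3/2}},\quad\hbox{where }B=\Bigl(\frac{1-a^2}{1-c^2}\Bigr)^2(1+bc),\quad u=\frac{t_3}{b^2}.\eqno(15)$$
If we had $a\leq b/2$, then $1-b^2\leq(1-a^2)^2$ and $t_3\geq4a^2$, contrary to $(13)$. So $a>b/2$. We will also use
$$w(1-w^{3/2})\leq\frac35\Bigl(\frac25\Bigr)^{2/3}<\frac13\qquad\hbox{for }w>0.\eqno(16)$$

{\sl First step: $E_{14}<1/3$.} We need $\theta_{14}t_4<b(b+c)$, and we know that $\theta_{14}<1$ and $t_4<1$. If $a\leq b$, then $t_4\leq b^2+c^2$ and we are done. We are also done if $b(b+c)\geq1$. In the remaining case $a>b$ and $bc<1/2$. With $t_0=3(b+c)^2/2$, inequality $(14)$ gives $\sigma_{14}>(t_4/t_0)^{3/2}$. By $(16)$, $\theta_{14}t_4<t_0/3\leq b(b+c)$.

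{\sl Second step: $E_{13}+E_{34}\leq2/3$.} We have
$$E_{13}+E_{34}=\frac{(1-\sigma_{13})u}{3r(1+r)}+\frac{(R\sigma_{13}-1)(1-r)^2}{3r(1+bc)}.$$
This expression is affine in $\sigma_{13}$, which lies between $1/R$ and $1$. It is enough to prove
$$\frac{(R-1)(1-r)^2}{1+bc}\leq2r,\qquad u\Bigl(1-\frac1R\Bigr)\leq2r(1+r).\eqno(17)$$
Set $y=b^2/4$. From $a>b/2$ we get $1-a^2<1-y$ and $u>5/4-y$. Hence
$$\frac{(1-a^2)^2}{u^{3/2}}<\Bigl(\frac{1-y}{5/4-y}\Bigr)^{3/2}<\Bigl(\frac45\Bigr)^{3/2}<\frac34.$$
As $c<r$, inequality $(15)$ now gives
$$(1-r)^2R\leq\frac34(1+bc)(1+r).\eqno(18)$$
As $bc<r$, the left-hand side of the first inequality in $(17)$ is at most
$$\frac34(1+r)-\frac{(1-r)^2}{1+r}=2r-\frac{(3r-1)^2}{4(1+r)}.$$
This proves the first inequality. For the second we note that $(15)$ implies
$$u(1-1/R)\leq B^{2/3}(1+r)^2R^{-2/3}(1-1/R),\eqno(19)$$
and we distinguish three cases.

If $a<c$, then $r>1/2$ and $u\leq1+r^2\leq2r(1+r)$.

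If $a\geq c$ and $r\geq1/4$, then $B\leq1+r$. By $(16)$, the right-hand side of $(19)$ is less than $(1+r)^{8/3}/3$. It remains to check $(1+r)^{5/3}\leq6r$. This holds at $r=1/4$ and at $r=1$, hence in between by convexity.

If $r\leq1/4$, then $\sqrt B\leq(1-b^2/4)(1+b^2/8)/(1-b^2/16)\leq1$. Set $v=R^{-1/2}<1$. The right-hand side of $(19)$ is at most $(1+r)^2v(1-v^2)$. By $(18)$, $(1-r)/(1+r)\leq v\sqrt3/2<7v/8$. So
$$v(1-v^2)+\frac{1-r}{1+r}<\frac{15}8v-v^3\leq\frac54\sqrt{\frac58}<1,$$
that is, $v(1-v^2)<2r/(1+r)$. QED

{\bf Lemma 6.} The Hessian of $f$ is positive definite at every interior critical point.

{\sl Proof.} Dots denote derivatives along a line through the critical point, with non-zero direction $(\dot\alpha,\dot\beta_3,\dot\beta_4)$. We freeze the $\Delta_i$'s of Lemma 2 and set $V=\sum\Delta_iq_i$. Then $2\sum_{i<j}\Delta_i\Delta_jC_{ij}$ differs from $\ip VV$ by a constant, and $V=0$ at the critical point. As $\Lambda$ is convex,
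$$\ddot f\geq\sum_{i<j}m_im_j\varphi''(C_{ij})\dot C_{ij}^2+\ip{\dot V}{\dot V}.\eqno(20)$$
We have $p_1=p_2$. With $N=2p_1\cosh\alpha$, relation $(7)$ gives $p_3\cosh\beta_3=Nc/(b+c)$ and $p_4\cosh\beta_4=Nb/(b+c)$. Set
$$\eta_3=\dot C_{13}/C_{13}=a\dot\alpha+b\dot\beta_3,\quad\eta_4=\dot C_{14}/C_{14}=a\dot\alpha+c\dot\beta_4,\quad\eta_0=\dot\beta_3+\dot\beta_4.$$
The second coordinate of $\dot V$ is zero. So $\ip{\dot V}{\dot V}\geq-L^2$, where the third coordinate is
$$L=N\,\frac{c\dot\beta_3-b\dot\beta_4}{b+c}=N\,\frac{\eta_3-\eta_4-(b-c)\eta_0}{b+c}.$$
Since $m_im_j\varphi''(C_{ij})=3p_ip_jC_{ij}/(\theta_{ij}\sinh^2d_{ij})$, the four sides and the diagonal $[q_3,q_4]$ contribute to the sum in $(20)$ the quantity
$$Q=\frac{3N^2}{b+c}\Bigl(\frac{c\,\eta_3^2}{\theta_{13}t_3}+\frac{b\,\eta_4^2}{\theta_{14}t_4}+\frac{bc(1+bc)\,\eta_0^2}{(b+c)\theta_{34}}\Bigr).$$
The Cauchy--Schwarz inequality gives $L^2\leq(E_{13}+E_{14}+E_{34})Q$. By Lemma 5, $\ddot f>0$ as soon as $Q>0$. If $Q=0$, then $\eta_3=\eta_4=\eta_0=0$, and the direction is zero. QED

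We turn to the boundary of ${\cal K}$. Where $\beta_3=0$,
$$\frac{\partial f}{\partial\beta_3}=\Omega_{34}\sinh\beta_4,\qquad\frac{\partial f}{\partial\beta_4}=(\Omega_{34}+2\Omega_{14}\cosh\alpha)\sinh\beta_4.$$
There $q_1+q_2=2q_3\cosh\alpha$, so $\gamma_1=\gamma_3\cosh\alpha>\gamma_3$, while $S_{14}<S_{34}$. By $(3)$, $\Omega_{34}\geq0$ implies $\Omega_{14}>0$. Thus $\partial f/\partial\beta_3<0$ or $\partial f/\partial\beta_4>0$. In both cases $df$ is negative on some vector pointing strictly inward. The face $\beta_4=0$ is similar.

A partition of unity now provides a smooth vector field on ${\cal K}$ which points inward on the boundary, equals $-\nabla f$ near the critical points, and makes $df$ negative away from them. Each forward orbit stays in a compact sublevel set and, the critical points being isolated, converges to one of them. By Lemma 6 their basins are open. Since ${\cal K}$ is connected, there is exactly one critical point. Theorem 3 is proved. QED

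Let us justify Remark 1. Each configuration in Theorems 1 and 3 is the unique and nondegenerate minimiser of $U+\lambda I/2$ on a set independent of $\lambda$, namely ${\cal D}$, ${\cal K}$ or a set of ordered collinear configurations. On the first two, $I$ stands for $\Lambda-\sum m_i$. The minimiser is smooth in $\lambda$. If $A$ is the Hessian, then $dI/d\lambda=-\frac12\nabla I\cdot A^{-1}\nabla I<0$, since $\nabla I\neq0$. When $\lambda\to\infty$, $I$ tends to its infimum $0$. When $\lambda\to0$, $U$ tends to its infimum $\sum_{i<j}m_im_j$, so the mutual distances and $I$ tend to infinity. Each positive value of $I$ is thus taken exactly once.

{\bf 8. Higher dimensions.} Theorem 1 gives all the relative equilibria of three bodies in $H^3$. We recall the known reduction to the plane (see \cite{DSZ,ZZ}). A configuration moves rigidly along a Killing field $X$ if and only if it is a critical point of $U+\frac12\sum m_i\|X(q_i)\|^2$.

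If $X=0$ there is no such point, since the body farthest from a given origin is pulled inward. If $X$ is parabolic, it is a horizontal translation in the upper half-space model. The dilations of this model preserve $U$ and rescale $\|X\|^2$, so again there is no critical point. Otherwise $X$ rotates at a rate $\omega$ about an axis and translates at a rate $\nu$ along it. Then $\|X\|^2=\nu^2+(\omega^2+\nu^2)\sinh^2\rho$, where $\rho$ is the distance to the axis. If the axial coordinates of the bodies were not all equal, translating a body with the largest one forward would decrease $U$ to first order, without changing $\rho$. So the bodies lie in a plane orthogonal to the axis, where they form a central configuration with $\lambda=\omega^2+\nu^2$. For three bodies it is one of those in Theorem 1. Theorems 2 and 3 apply to $H^3$ in the same way.

Section 2 does not depend on the dimension. In particular, for any $n$ masses and any $\lambda$, Equations $(1)$ have at most one solution spanning $H^{n-1}$, up to the isometries fixing $O$.

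We have not proved the uniqueness of the convex central configuration of four bodies in $H^2$ when $m_1\neq m_2$ and $m_3\neq m_4$. Lemmas 2 and 3 hold for all masses, but Lemma 5 uses the symmetry.

\end{document}
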